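\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\SP}{\ensuremath{\#\mathsf{P}}}
\newcommand{\bl}{\mathord{\circ}}

\begin{document}
\title{An Injection for Fishburn's Correlation Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polynomial-time involution on pairs of words and use it
to prove injectively Fishburn's inequality for linear extensions and
its two-sided generalization. It follows that the defects of these
inequalities lie in \SP, which answers a question of S.~H.~Chan and
I.~Pak. The construction also yields injections for the
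log-supermodularity of the number of linear extensions, for two
inequalities that were obtained with the combinatorial atlas, and for
the XYZ inequality at a maximal antichain.
\end{abstract}
\maketitle

\section{Introduction}

A linear extension of a finite poset is a listing of its elements that
is compatible with the order. Write $e(Q)$ for the number of linear
extensions of a subposet $Q$, and let $f(Q)=e(Q)/|Q|!$. Fishburn
\cite{fishburn} proved that any two lower ideals $I$ and $J$ satisfy
\begin{equation}\label{eq:fishburn}
f(I\cap J)\,f(I\cup J)\ \geq\ f(I)\,f(J),
\end{equation}
and deduced a strict form of Shepp's XYZ inequality \cite{shepp}. For
Young diagrams, \eqref{eq:fishburn} is Bj\"orner's inequality for
standard Young tableaux \cite{bjorner}. Chan and Pak extended
\eqref{eq:fishburn} to subposets obtained by removing both a lower and
an upper ideal \cite{cp:multi}, and later determined when equality
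holds \cite{cp:equality}. Recent applications of the inequality appear
in \cite{haqi} and \cite{virtanen}.

The proofs in \cite{fishburn} and \cite{cp:multi} apply the
Ahlswede--Daykin inequality to order-preserving maps and pass to a
limit. They do not exhibit the \emph{defect}, the difference of the two
sides after denominators are cleared, as the size of a set whose
members can be recognized efficiently. In other words, they do not
place it in the class \SP. Ikenmeyer and Pak have shown that the
Ahlswede--Daykin inequality cannot supply such interpretations in
general (\cite{ip}, \S7.4). Chan and Pak ask in \cite{cp:multi},
\S11.2, whether \eqref{eq:fishburn} and its generalization have a
direct proof that gives a combinatorial interpretation.

Our main result is such a proof, valid for all finite posets. Given two
words, we hold certain letters in place and exchange the subwords
formed by all the others. Whenever this violates the order, the
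offending letter is added to those held in place and the exchange is
attempted again. The outcome does not depend on the choices made, and
the resulting map is an involution. It restricts to an injection
between sets that represent the two sides of the generalized
inequality.

The idea of growing a set of elements until an exchange becomes legal
is that of Daykin, Daykin and Paterson \cite{ddp} and of the cell
transfer of Lam and Pylyavskyy \cite{lp:cell}, \cite{lp:fund}, which
is the closest earlier work. These injections act on order-preserving
maps whose values lie on a common scale. To apply them to two linear
extensions, one must also choose an interleaving of the two, and the
injection changes the interleaving. For instance, if $x$ and $y$ are
minimal elements of an $n$-element poset $X$, this argument interprets
the product of the Catalan number $\frac1n\binom{2n-2}{n-1}$ with the
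defect
\[
(n-1)\,e(X)\,e(X-x-y)-n\,e(X-x)\,e(X-y).
\]
There is no general way to divide in \SP. Our involution interprets
the defect itself. It needs no interleaving, because it aligns the two
words by the letters that are not held in place and revises this
alignment at every step.

The absence of an interleaving also allows the injection to be applied
to segments of a linear extension. In this way we obtain injective
proofs of the deletion and covariance inequalities of \cite{cp:corr},
which were established there with the combinatorial atlas. We also
obtain a partial answer to the question in \cite{ip}, \S9.2, of whether
the defect of the XYZ inequality lies in \SP: it does when the three
elements form a maximal antichain. We do not settle that question for
arbitrary triples.

\section{Definitions and Preliminaries}

\subsection{Linear Extensions and Fishburn's Inequality}\label{ss:setup}

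Throughout, $(X,\prec)$ is a finite poset, and its subsets carry the
induced order. A subset is a \emph{lower ideal} if it is closed
downward and an \emph{upper ideal} if it is closed upward. We view a
linear extension of $Q\subseteq X$ as a word in which each element of
$Q$ occurs once and $a$ precedes $b$ whenever $a\prec b$. The set of
these words will be denoted $\E(Q)$.

\begin{definition}
Let $\bl$ be a symbol outside $X$, called a \emph{blank}. For
$d\geq 0$, we write $\E_d(Q)$ for the set of words obtained by
inserting $d$ blanks into a word of $\E(Q)$.
\end{definition}

The blanks are indistinguishable, so that
\begin{equation}\label{eq:count}
|\E_d(Q)|=\binom{|Q|+d}{d}e(Q)=\frac{(|Q|+d)!}{d!}\,f(Q).
\end{equation}

Let $A$ and $B$ be lower ideals of $X$, and let $C$ and $D$ be upper
ideals with $A\cap C=B\cap D=\emptyset$. Define
\begin{align*}
Q_1&=X\setminus(A\cup C), & Q_-&=X\setminus\big((A\cap B)\cup C\cup D\big),\\
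Q_2&=X\setminus(B\cup D), & Q_+&=X\setminus\big(A\cup B\cup(C\cap D)\big).
\end{align*}
The \emph{generalized Fishburn inequality} (\cite{cp:multi},
Theorem~3.4) asserts that
\begin{equation}\label{eq:general}
f(Q_-)\,f(Q_+)\ \geq\ f(Q_1)\,f(Q_2).
\end{equation}
We will not assume it. It reduces to \eqref{eq:fishburn} when
$A=B=\emptyset$, $C=X\setminus I$ and $D=X\setminus J$. When $Q_1$ and
$Q_2$ are skew Young diagrams $\mu/\alpha$ and $\nu/\beta$, the sets
$Q_-$ and $Q_+$ are $(\mu\cap\nu)/(\alpha\cap\beta)$ and
$(\mu\cup\nu)/(\alpha\cup\beta)$.

The four subposets are assembled from five disjoint pieces,
\begin{equation}\label{eq:pieces}
\begin{gathered}
Y=Q_1\cap Q_2,\qquad S_+=Q_1\cap D,\qquad S_-=Q_2\cap A,\\
T_1=Q_1\cap B,\qquad T_2=Q_2\cap C.
\end{gathered}
\end{equation}
Indeed, since $A\cap C=B\cap D=\emptyset$, we have
\begin{equation}\label{eq:assemble}
\begin{aligned}
Q_1&=Y\cup S_+\cup T_1, &\qquad Q_+&=Y\cup S_+\cup T_2,\\
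Q_2&=Y\cup S_-\cup T_2, &\qquad Q_-&=Y\cup S_-\cup T_1.
\end{aligned}
\end{equation}
Write $n_1,n_2,n_+,n_-$ for the sizes of $Q_1,Q_2,Q_+,Q_-$. Let $d_1$
and $d_2$ be the least non-negative integers with
$|T_1|+d_1=|T_2|+d_2$; at least one of them is zero. By
\eqref{eq:assemble}, we may set
\[
\ell_1=n_1+d_1=n_++d_2,\qquad \ell_2=n_2+d_2=n_-+d_1.
\]

\begin{definition}
The \emph{reduced defect} of \eqref{eq:general} is
\[
\Delta=\frac{\ell_1!\,\ell_2!}{d_1!\,d_2!}
\Big(f(Q_-)f(Q_+)-f(Q_1)f(Q_2)\Big).
\]
\end{definition}

According to \eqref{eq:count}, this is the integer
\begin{equation}\label{eq:delta}
\Delta=\big|\E_{d_2}(Q_+)\times\E_{d_1}(Q_-)\big|
-\big|\E_{d_1}(Q_1)\times\E_{d_2}(Q_2)\big|.
\end{equation}

Recall that a function lies in \SP{} if its value on each input is the
number of strings of polynomial length that pass a polynomial-time
test. Our inputs consist of the order relation of $X$ together with
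the subsets or elements under discussion. Suppose that two sets of
strings are described by such tests and that the first injects into
the second. If the image can be recognized in polynomial time, then
the difference of their sizes lies in \SP, for it counts the
complement of the image.

\subsection{Exchanges}\label{ss:exchange}

Consider a finite poset $R$ written as a disjoint union
$S_-\cup Y\cup S_+$, where $S_-$ is a lower ideal and $S_+$ is an
upper ideal of $R$. We will call the elements of $R$ \emph{letters}.
Any other symbol will be called a \emph{spacer}. Spacers need not be
distinct from one another, and no order relations are attached to
them.

\begin{definition}
A pair of words $(u,v)$ is \emph{admissible} if $u$ and $v$ contain
the same number of spacers, and deleting the spacers turns $u$ into a
linear extension of $Y\cup S_+$ and $v$ into a linear extension of
$Y\cup S_-$.
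\end{definition}

An \emph{anchor set} is a set $K$ with $S_-\cup S_+\subseteq
K\subseteq R$. Relative to $K$, the spacers and the letters of
$R\setminus K$ are said to be \emph{free}. Every free letter lies in
$Y$, so the two words of an admissible pair contain the same number of
free symbols.

\begin{definition}
Let $(u,v)$ be admissible and let $K$ be an anchor set. The
\emph{exchange around $K$} is the pair $(u_K,v_K)$ obtained by leaving
every letter of $K$ in its position and, for each $j$, interchanging
the $j$th free symbol of $u$ with the $j$th free symbol of $v$.
\end{definition}

Performing the exchange around $K$ twice returns the original pair. The
pair $(u_K,v_K)$ need not be admissible, and we single out two of the
ways in which it can fail.

\begin{definition}\label{def:capture}
The anchor set $K$ \emph{captures} a free letter $b$ if there is an
$a\in K$ such that either
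\begin{enumerate}
\item[(i)] $b\prec a$, but $a$ precedes $b$ in $u_K$, or
\item[(ii)] $a\prec b$, but $b$ precedes $a$ in $v_K$.
\end{enumerate}
A \emph{capture sequence} is a chain of anchor sets
$K_0\subset K_1\subset\dots\subset K_k$ in which each $K_t$ is formed
by adding to $K_{t-1}$ one letter that $K_{t-1}$ captures. It is
\emph{complete} if $K_k$ captures no letter.
\end{definition}

\begin{example}\label{ex:capture}
Let $Y=\{a,b,c\}$, $S_+=\{s\}$ and $S_-=\emptyset$, the only relations
being $b\prec s$ and $c\prec s$. Take $u=b\,c\,s\,a\,\bl$ and
$v=\bl\,b\,c\,a$. The following is a complete capture sequence, with
the letters of $K$ underlined.
\[
\begin{array}{l|l|l|l}
K & u_K & v_K & \text{captured}\\ \hline
\{s\} & \bl\,b\,\underline{s}\,c\,a & b\,c\,a\,\bl & c\\
\{s,c\} & \bl\,\underline{c}\,\underline{s}\,b\,a
   & b\,a\,\underline{c}\,\bl & b\\
\{s,c,b\} & \underline{b}\,\underline{c}\,\underline{s}\,\bl\,a
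   & a\,\underline{b}\,\underline{c}\,\bl & \text{none}
\end{array}
\]
The letter $b$ is incomparable to $c$ and is not captured at first. It
is captured in the second line because anchoring $c$ has changed the
alignment of the two words.
\end{example}

It will be convenient to express these notions numerically. For a
letter $a$ of $u$, let $p_K(a)$ be the number of free symbols strictly
to its left in $u$. For a letter $a$ of $v$, define $q_K(a)$ in the
same way using $v$. A free letter $b$ is then free symbol number
$p_K(b)+1$ of both $u$ and $v_K$, and free symbol number $q_K(b)+1$ of
both $v$ and $u_K$. Hence, for $a\in K$ occurring in the word in
question,
\begin{equation}\label{eq:order}
\begin{aligned}
a\text{ precedes }b\text{ in }u\ &\iff\ p_K(a)\leq p_K(b),\\
a\text{ precedes }b\text{ in }v\ &\iff\ q_K(a)\leq q_K(b),\\
a\text{ precedes }b\text{ in }u_K\ &\iff\ p_K(a)\leq q_K(b),\\
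a\text{ precedes }b\text{ in }v_K\ &\iff\ q_K(a)\leq p_K(b).
\end{aligned}
\end{equation}
The two conditions of Definition~\ref{def:capture} become
\begin{equation}\label{eq:capture}
\text{(i)}\ \ b\prec a\text{ and }p_K(a)\leq q_K(b),\qquad
\text{(ii)}\ \ a\prec b\text{ and }p_K(b)<q_K(a).
\end{equation}

\section{A Correspondence for Pairs of Linear Extensions}

We will see in Lemma~\ref{lemma:unique} that all complete capture
sequences starting from $S_-\cup S_+$ end in the same anchor set
$K=K(u,v)$. We may therefore define
\[
\Phi(u,v)=(u_K,v_K).
\]
A capture sequence has at most $|Y|$ steps, so $\Phi$ can be computed
in polynomial time.

\subsection{Main Theorem}

Return to the setting of Section~\ref{ss:setup}, and let
$R=S_-\cup Y\cup S_+$ with the pieces defined in \eqref{eq:pieces}.
Then $S_-=R\cap A$ is a lower ideal of $R$, and $S_+=R\cap D$ is an
upper ideal. The spacers are now the blanks together with the elements
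of $T_1$ and $T_2$. By \eqref{eq:assemble} and the choice of $d_1$ and
$d_2$, both sets in \eqref{eq:delta} consist of admissible pairs.

\begin{theorem}\label{theorem:main}
The map $\Phi$ restricts to an injection
\[
\E_{d_1}(Q_1)\times\E_{d_2}(Q_2)\ \longrightarrow\
\E_{d_2}(Q_+)\times\E_{d_1}(Q_-).
\]
The reduced defect $\Delta$ is the number of pairs in the second set
that $\Phi$ does not send into the first. In particular, $\Delta$ lies
in \SP, and so does
\[
n_1!\,n_2!\,e(Q_-)\,e(Q_+)-n_-!\,n_+!\,e(Q_1)\,e(Q_2).
\]
\end{theorem}

The map $\Phi$ takes no account of the relations that involve $T_1$ or
$T_2$. It respects them nonetheless, because it moves the spacers of
each word in one direction only. The theorem rests on the following
statement, which holds for any poset $R$ as in
Section~\ref{ss:exchange}.

\begin{lemma}\label{lemma:main}
The map $\Phi$ is an involution on the set of admissible pairs. If
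$\Phi(u,v)=(u^*,v^*)$, then the spacers of $v^*$ are those of $u$ and
the spacers of $u^*$ are those of $v$, in the same order. Moreover,
for every $b\in Y$ and every $i$,
\begin{enumerate}
\item if $b$ follows the $i$th spacer in $u$, then it follows the
$i$th spacer in $v^*$;
\item if $b$ precedes the $i$th spacer in $v$, then it precedes the
$i$th spacer in $u^*$.
\end{enumerate}
\end{lemma}

\begin{example}
Let $X=\{b,s,t\}$ with $b\prec s$ and $b\prec t$, and take
$A=B=\emptyset$, $C=\{t\}$ and $D=\{s\}$. Then $S_+=\{s\}$,
$T_2=\{t\}$, $d_1=1$ and $d_2=0$. The injection is
\[
(\bl bs,\,bt)\mapsto(bts,\,\bl b),\qquad
(b\bl s,\,bt)\mapsto(bts,\,b\bl),\qquad
(bs\bl,\,bt)\mapsto(bst,\,b\bl).
\]
The remaining pair $(bst,\bl b)$ is sent by $\Phi$ to $(bs\bl,tb)$,
and $tb$ is not a linear extension. This agrees with
$\Delta=12\big(\frac13-\frac14\big)=1$.
\end{example}

\subsection{Technical Lemmas}

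Fix an admissible pair $(u,v)$. Example~\ref{ex:capture} shows that
anchoring one letter can cause an unrelated letter to be captured. The
first lemma shows that it can never release one.

\begin{lemma}\label{lemma:persist}
Suppose that an anchor set $K$ captures $c$, and let $K'=K\cup\{c\}$.
\begin{enumerate}
\item We have $p_K(c)<q_K(c)$.
\item If $a$ is a letter of $u$ and $b$ is a letter of $v$ with
$p_K(a)\leq q_K(b)$, then $p_{K'}(a)\leq q_{K'}(b)$.
\item Every letter $b\neq c$ captured by $K$ is captured by $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in K$ be responsible for the capture of $c$. In case (i) of
\eqref{eq:capture}, $c$ precedes $a$ in $u$ because $c\prec a$, so
$p_K(c)<p_K(a)\leq q_K(c)$. In case (ii), $a$ precedes $c$ in $v$, so
$p_K(c)<q_K(a)\leq q_K(c)$. This proves (1).

Set $i=p_K(c)+1$ and $j=q_K(c)+1$. Thus $c$ is the $i$th free symbol
of $u$ and the $j$th free symbol of $v$, and $i<j$. For an integer
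$h$, define
\[
\varphi_h(m)=\begin{cases} m & \text{if } m<h,\\
m-1 & \text{if } m\geq h.\end{cases}
\]
A letter $a$ of $u$ has $c$ strictly to its left exactly when
$p_K(a)\geq i$, and similarly in $v$. Consequently
\[
p_{K'}=\varphi_i\circ p_K\qquad\text{and}\qquad
q_{K'}=\varphi_j\circ q_K.
\]
Each $\varphi_h$ is weakly increasing, and $\varphi_i\leq\varphi_j$
because $i<j$. Statement (2) follows.

If $b$ is captured by $K$ through condition (i), then (2) shows that
the same condition holds for $K'$. Suppose instead that it is captured
through (ii), so that $a\prec b$ and $p_K(b)+1\leq q_K(a)$ for some
$a\in K$. Since $b\neq c$, we have $p_K(b)+1\neq i$, and hence
$\varphi_i(p_K(b)+1)=\varphi_i(p_K(b))+1$. Therefore
\[
p_{K'}(b)+1=\varphi_i\big(p_K(b)+1\big)\leq
\varphi_j\big(q_K(a)\big)=q_{K'}(a),
\]
which is condition (ii) for $K'$.
\end{proof}

\begin{lemma}\label{lemma:unique}
All complete capture sequences starting from $S_-\cup S_+$ end in the
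same set $K=K(u,v)$. This set satisfies
\begin{equation}\label{eq:positive}
p_K(a)\leq q_K(a)\qquad\text{for all } a\in K\cap Y.
\end{equation}
\end{lemma}

\begin{proof}
We show by descending induction on $|H|$ that the complete capture
sequences starting from any anchor set $H$ have a common last term.
This is clear if $H$ captures nothing. Otherwise, consider two
sequences whose first steps add $b$ and $c$. If $b=c$, the inductive
hypothesis applies at once. If $b\neq c$, then by
Lemma~\ref{lemma:persist}(3) the set $H\cup\{b\}$ captures $c$ and the
set $H\cup\{c\}$ captures $b$. By the inductive hypothesis, each of
the two sequences ends where those starting from $H\cup\{b,c\}$ do.

Every $a\in K\cap Y$ is captured by some term $K_t$ of the sequence.
Lemma~\ref{lemma:persist}(1) gives $p_{K_t}(a)\leq q_{K_t}(a)$, and
Lemma~\ref{lemma:persist}(2), with $b=a$, preserves this inequality at
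each subsequent step.
\end{proof}

Definition~\ref{def:capture} detects only two of the four possible
violations of the order. The inequality \eqref{eq:positive} excludes
the other two.

\begin{lemma}\label{lemma:admissible}
For $K=K(u,v)$, the pair $(u_K,v_K)$ is admissible.
\end{lemma}

\begin{proof}
The words $u_K$ and $v_K$ have the same letters as $u$ and $v$
respectively, and the same number of spacers. Two letters of $K$ keep
their relative order. Two free letters appear in $u_K$ as they did in
$v$, and in $v_K$ as they did in $u$. It remains to consider
comparable letters $a\in K$ and $b\in Y\setminus K$.

Suppose that $a$ occurs in $u_K$, so that $a\in Y\cup S_+$. If
$b\prec a$, then $b$ precedes $a$ in $u_K$, since $K$ does not capture
$b$. If $a\prec b$, then $a\in Y$, because $S_+$ is an upper ideal
that does not contain $b$. In this case $a$ precedes $b$ in $v$, and
\eqref{eq:positive} and \eqref{eq:order} give
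\[
p_K(a)\leq q_K(a)\leq q_K(b).
\]
Thus $a$ precedes $b$ in $u_K$.

Now suppose that $a$ occurs in $v_K$, so that $a\in Y\cup S_-$. If
$a\prec b$, then $a$ precedes $b$ in $v_K$, since $K$ does not capture
$b$. If $b\prec a$, then $a\in Y$, because $S_-$ is a lower ideal that
does not contain $b$. In this case $b$ precedes $a$ in $u$, so that
\[
p_K(b)<p_K(a)\leq q_K(a).
\]
Thus $b$ precedes $a$ in $v_K$.
\end{proof}

\subsection{Reversing the Exchange}

We can now prove the two statements made at the beginning of this
section. The essential point is that the capture of a letter of
$K(u,v)$ is decided by the positions of letters of $K(u,v)$ alone, and
these are the letters that the exchange leaves in place.

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
Let $S_-\cup S_+=K_0\subset\dots\subset K_k=K$ be a complete capture
sequence for $(u,v)$. The pair $(u^*,v^*)=(u_K,v_K)$ is admissible by
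Lemma~\ref{lemma:admissible}. We claim that the same chain is a
complete capture sequence for $(u^*,v^*)$.

For a letter $a\in K$ of $u$, the number $p_{K_t}(a)$ is the number of
all symbols to the left of $a$, less the number of letters of $K_t$ to
the left of $a$. Every letter of $K$ has the same position in $u^*$ as
in $u$, and $K_t\subseteq K$. Hence $p_{K_t}(a)$ has the same value
for the two pairs. The same is true of $q_{K_t}(a)$ for a letter
$a\in K$ of $v$. The condition \eqref{eq:capture} by which $K_t$
captures the letter of $K_{t+1}\setminus K_t$ involves only such
values. The chain is therefore a capture sequence for $(u^*,v^*)$.

The exchange of $(u^*,v^*)$ around $K$ is $(u,v)$, in which the order
is nowhere violated. By Definition~\ref{def:capture}, $K$ captures no
letter for the pair $(u^*,v^*)$, and the claim follows.
Lemma~\ref{lemma:unique} now gives $K(u^*,v^*)=K$, so that
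$\Phi(u^*,v^*)=(u,v)$.

Spacers are free, so they pass from each word to the other in their
original order. Suppose that the $i$th spacer of $u$ is its $j$th free
symbol. It is then also the $j$th free symbol of $v^*$. Let $b\in Y$
follow it in $u$. If $b$ is free, then $b$ still follows it in $v^*$.
If $b\in K$, then $q_K(b)\geq p_K(b)\geq j$ by \eqref{eq:positive}, so
at least $j$ free symbols precede $b$ in $v^*$. This proves (1).
Statement (2) is the contrapositive of (1) for the pair $(u^*,v^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $(u,v)\in\E_{d_1}(Q_1)\times\E_{d_2}(Q_2)$ and
$\Phi(u,v)=(u^*,v^*)$. By Lemma~\ref{lemma:main} and
\eqref{eq:assemble}, the word $v^*$ consists of $d_1$ blanks and the
elements of $Q_-=Y\cup S_-\cup T_1$. Its restrictions to $Y\cup S_-$
and to $T_1$ are linear extensions. Consider comparable elements
$t\in T_1$ and $b\in Y\cup S_-$. Since $t$ lies in the lower ideal $B$
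and $b$ does not, we have $t\prec b$. Since $t\notin A$, it follows
that $b\notin A$, and so $b\in Y$. Now $b$ follows $t$ in $u$, and
hence in $v^*$ by Lemma~\ref{lemma:main}(1). Thus
$v^*\in\E_{d_1}(Q_-)$.

Similarly, $u^*$ consists of $d_2$ blanks and the elements of $Q_+$,
and its restrictions to $Y\cup S_+$ and to $T_2$ are linear
extensions. Let $t\in T_2$ and $b\in Y\cup S_+$ be comparable. Since
$t$ lies in the upper ideal $C$ and $b$ does not, we have $b\prec t$.
Since $t\notin D$, it follows that $b\notin D$, and so $b\in Y$. Now
$b$ precedes $t$ in $v$, and hence in $u^*$ by
Lemma~\ref{lemma:main}(2). Thus $u^*\in\E_{d_2}(Q_+)$.

As $\Phi$ is an involution, its restriction is injective, and a pair
in the second set lies in the image exactly when $\Phi$ sends it into
the first. This can be tested in polynomial time, so the assertions
about $\Delta$ follow from \eqref{eq:delta}. Finally,
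$\ell_1=\max(n_1,n_+)$ and $\ell_2=\max(n_2,n_-)$, so the last
expression in the theorem equals
\[
\min(n_1,n_+)!\ \min(n_2,n_-)!\ d_1!\ d_2!\ \Delta.
\]
This is a product of functions in \SP.
\end{proof}

\subsection{Restriction to Ideals}

For two ideals of the same kind, the blanks can be dispensed with
altogether.

\begin{corollary}\label{cor:ideals}
Let $I$ and $J$ be both lower ideals or both upper ideals of $X$.
There is an injection
\[
\Psi_{I,J}:\E(I)\times\E(J)\longrightarrow\E(I\cup J)\times\E(I\cap J)
\]
which can be computed, and whose image can be recognized, in
polynomial time. With $d=|J\setminus I|$, the functions
\[
e(I\cup J)\,e(I\cap J)-e(I)\,e(J)
\]
and
\[
\binom{|J|}{d}e(I\cup J)\,e(I\cap J)-\binom{|I\cup J|}{d}e(I)\,e(J)
\]
lie in \SP.
\end{corollary}

\begin{proof}
Reversing the order of $X$ and all words, we may assume that $I$ and
$J$ are lower ideals. Apply Theorem~\ref{theorem:main} with
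$A=B=\emptyset$, $C=X\setminus I$ and $D=X\setminus J$. Then
$S_-=T_1=\emptyset$, $Q_-=Y=I\cap J$, $Q_+=I\cup J$, $d_1=d$ and
$d_2=0$. The second function is $\Delta$.

For $(L,M)\in\E(I)\times\E(J)$, write $\bl^dL$ for the word $L$
preceded by $d$ blanks. Every element of $Y$ follows every blank in
this word. By Lemma~\ref{lemma:main}(1), $\Phi(\bl^dL,M)$ has the form
$(M',\bl^dL')$, and we set $\Psi_{I,J}(L,M)=(M',L')$. This map is
injective because $\Phi$ is. A pair $(M',L')$ lies in its image
exactly when $\Phi(M',\bl^dL')$ has the form $(\bl^dL,M)$ with
$L\in\E(I)$ and $M\in\E(J)$.
\end{proof}

For distinct minimal elements $x$ and $y$ of a poset $X$ of size
$n>2$, Chan and Pak (\cite{cp:corr}, Theorem~1.1) give the bounds
\[
\frac{n}{n-1}\ \leq\
\frac{e(X)\,e(X-x-y)}{e(X-x)\,e(X-y)}\ \leq\ 2.
\]
The lower bound is a case of \eqref{eq:fishburn}, and the upper bound
is proved there with the combinatorial atlas. Both now have injective
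proofs.

\begin{corollary}\label{cor:atlas}
For distinct minimal elements $x$ and $y$ of an $n$-element poset $X$,
the following functions lie in \SP:
\begin{gather*}
(n-1)\,e(X)\,e(X-x-y)-n\,e(X-x)\,e(X-y),\\
2\,e(X-x)\,e(X-y)-e(X)\,e(X-x-y).
\end{gather*}
\end{corollary}

\begin{proof}
The first is the second function of Corollary~\ref{cor:ideals} for the
upper ideals $X-x$ and $X-y$.

For the other, let $G=X-x-y$. Consider $M\in\E(G)$ and a word
$L\in\E(X)$ in which $x$ precedes $y$. Write $L=L_1\,x\,L_2$, and let
$F$ be the set of elements of $L_2$. Then $F$ and $G$ are upper ideals
with $F\cup G=X-x$ and $F\cap G=F-y$. If
$\Psi_{F,G}(L_2,M)=(M',L_2')$, we send $(L,M)$ to
\[
(M',\ L_1\,x\,L_2')\ \in\ \E(X-x)\times\E(X-y).
\]
The second word determines $L_1$, $L_2'$ and $F$, so this map is
injective. To recognize its image, split the second word at $x$ and
let $F$ consist of $y$ and the elements after $x$. Then check that $F$
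is an upper ideal and that $(M',L_2')$ lies in the image of
$\Psi_{F,G}$. The words $L$ in which $y$ precedes $x$ are mapped in
the same way into a second copy of $\E(X-x)\times\E(X-y)$.
\end{proof}

The covariance inequality of \cite{cp:corr}, Theorems~1.2 and~1.8, is
a special case. Let $U$ and $V$ be non-empty subsets of $X$, and let
$\alpha(L)$ and $\beta(L)$ be the first positions of $L\in\E(X)$
occupied by an element of $U$ and of $V$. Adjoin to $X$ two new
minimal elements, one placed below $U$ and the other below $V$. They
can be inserted into $L$ separately in $\alpha(L)$ and $\beta(L)$
ways, and together in $\alpha(L)\beta(L)+\min(\alpha(L),\beta(L))$
ways. Corollary~\ref{cor:atlas} therefore shows that
\[
2\Big(\sum_L\alpha(L)\Big)\Big(\sum_L\beta(L)\Big)
-e(X)\sum_L\Big(\alpha(L)\beta(L)+\min\big(\alpha(L),\beta(L)\big)\Big),
\]
the defect of that inequality, lies in \SP.

Finally, let $x$, $y$ and $z$ be distinct elements of $X$. Write
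$e_{y}$, $e_{z}$ and $e_{yz}$ for the numbers of linear extensions in
which $x$ precedes $y$, precedes $z$, and precedes both. The XYZ
inequality \cite{shepp} states that $e(X)\,e_{yz}\geq e_y\,e_z$.

\begin{corollary}
If $\{x,y,z\}$ is an antichain of $X$ that is maximal under inclusion,
then $e(X)\,e_{yz}-e_y\,e_z$ lies in \SP.
\end{corollary}

\begin{proof}
For $W\subseteq\{y,z\}$, let $\mathcal{N}_W$ be the set of linear
extensions in which the elements of $\{y,z\}$ preceding $x$ are
exactly those of $W$. Expanding, we find that
\[
e(X)\,e_{yz}-e_y\,e_z=
|\mathcal{N}_{\{y,z\}}\times\mathcal{N}_\emptyset|
-|\mathcal{N}_{\{y\}}\times\mathcal{N}_{\{z\}}|.
\]
Consider $L_1\,x\,L_2\in\mathcal{N}_{\{y\}}$ and
$M_1\,x\,M_2\in\mathcal{N}_{\{z\}}$, and let $I$ and $J$ be the sets
of elements of $L_1$ and $M_1$. These are lower ideals of $X-x$ that
contain everything below $x$ and nothing above $x$. The same is then
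true of $I\cup J$ and $I\cap J$. Denote complements in $X-x$ by a bar,
and let
\[
\Psi_{I,J}(L_1,M_1)=(M_1',L_1'),\qquad
\Psi_{\bar I,\bar J}(L_2,M_2)=(L_2',M_2').
\]
Then $M_1'\,x\,M_2'\in\mathcal{N}_{\{y,z\}}$ and
$L_1'\,x\,L_2'\in\mathcal{N}_\emptyset$.

These two words determine $I\cup J$ and $I\cap J$, and we claim that
they determine $I$ and $J$. An element of
$Z=(I\cup J)\setminus(I\cap J)$ precedes $x$ in one linear extension
and follows it in another, so it is incomparable to $x$. By maximality
of the antichain, it is equal or comparable to one of $y$ and $z$. Now
$y\in I\setminus J$ and $z\in J\setminus I$, and no element of
$I\setminus J$ is comparable to an element of $J\setminus I$. Hence
$I\setminus J$ consists exactly of the elements of $Z$ that are equal
or comparable to $y$, which proves the claim.

The map is therefore injective. To recognize its image, recover $I$
and $J$ by this rule, check that they are lower ideals with
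$y\in I\setminus J$ and $z\in J\setminus I$, and test the two pairs of
subwords against the images of $\Psi_{I,J}$ and $\Psi_{\bar I,\bar J}$.
\end{proof}

Maximality of the antichain is used only to recover $I$ and $J$ from
their union and intersection. Without it this recovery can fail, and
the argument does not give an injection.

\begin{thebibliography}{99}

\bibitem{bjorner}
A.~Bj\"orner, \emph{A $q$-analogue of the FKG inequality and some
applications}, Combinatorica \textbf{31} (2011), 151--164.

\bibitem{cp:multi}
S.~H.~Chan and I.~Pak, \emph{Multivariate correlation inequalities for
$P$-partitions}, Pacific J. Math. \textbf{323} (2023), 223--252;
arXiv:2212.11954.

\bibitem{cp:corr}
S.~H.~Chan and I.~Pak, \emph{Correlation inequalities for linear
extensions}, Adv. Math. \textbf{458} (2024); arXiv:2211.16637.

\bibitem{cp:equality}
S.~H.~Chan and I.~Pak, \emph{Equality conditions for correlation
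inequalities}, arXiv:2607.06275.

\bibitem{ddp}
D.~E.~Daykin, J.~W.~Daykin and M.~S.~Paterson, \emph{On log concavity
for order-preserving maps of partial orders}, Discrete Math.
\textbf{50} (1984), 221--226.

\bibitem{fishburn}
P.~C.~Fishburn, \emph{A correlational inequality for linear extensions
of a poset}, Order \textbf{1} (1984), 127--137.

\bibitem{haqi}
A.~Haqi, \emph{On the gap of finite posets}, arXiv:2608.12678.

\bibitem{ip}
C.~Ikenmeyer and I.~Pak, \emph{What is in \SP{} and what is not?},
arXiv:2204.13149.

\bibitem{lp:cell}
T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial
positivity}, J. Algebraic Combin. \textbf{26} (2007), 209--224.

\bibitem{lp:fund}
T.~Lam and P.~Pylyavskyy, \emph{$P$-partition products and fundamental
quasi-symmetric function positivity}, Adv. in Appl. Math. \textbf{40}
(2008), 271--294.

\bibitem{shepp}
L.~A.~Shepp, \emph{The XYZ conjecture and the FKG inequality}, Ann.
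Probab. \textbf{10} (1982), 824--827.

\bibitem{virtanen}
J.~T.~Virtanen, \emph{An inclusion coupling of prefix laws and the
Chan--Pak rank inequality for all finite posets}, arXiv:2610.25227.

\end{thebibliography}
\end{document}
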